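\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.0cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\BCay}{\operatorname{BCay}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{An elementary proof of the structure theorem for finite $2$PCI-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite group $G$ is a $2$PCI-group if any two isomorphic $2$-PCayley graphs (Haar graphs) of $G$ are related by a permutation normalizing the natural action of $G$. Zhang, Feng, Zhou and Yin proved that such a group is solvable and has very restricted Sylow subgroups. Their proof depends on the classification of finite simple groups and on five computer calculations.

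We give a short proof that uses only textbook group theory and no computer. The main step is a direct argument with two double cosets, which shows that a non-cyclic elementary abelian Sylow $2$-subgroup must be normal. The proof also gives a stronger conclusion: for every odd prime $p$, a Sylow $p$-subgroup has order at most $p^2$.
\bigskip

\noindent{\bf Keywords:} $2$-PCayley graph, Haar graph, Cayley isomorphism, $2$PCI-group, solvable group.\\
{\bf 2020 Mathematics Subject Classification:} 20B25, 05C25.
\end{abstract}

\section{Introduction}

Groups and graphs in this paper are finite, and graphs are simple and undirected.

\subsection{$2$-PCayley graphs and $2$PCI-groups}

Let $G$ be a group and let $S\subseteq G$. The \emph{$2$-PCayley graph} $\BCay(G,S)$, also known as a bi-Cayley graph or Haar graph, is the bipartite graph with parts $G_1=\{x_1:x\in G\}$ and $G_2=\{x_2:x\in G\}$ in which $x_1$ is adjacent to $y_2$ exactly when $yx^{-1}\in S$. The maps $R(g):x_i\mapsto(xg)_i$, for $g\in G$, form a group $R(G)$ of automorphisms of this graph, with orbits $G_1$ and $G_2$.

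\begin{defi}[\cite{ZFZY}]\label{def}
A group $G$ is a \emph{$2$PCI-group} if, whenever there is an isomorphism from $\BCay(G,S)$ to $\BCay(G,T)$ preserving the partition $\{G_1,G_2\}$, there is one that normalizes $R(G)$.
\end{defi}

Dobson and Robson~\cite{DR} study these groups under the name ABCI-groups. They include the BCI-groups, which Arezoomand and Taeri~\cite{AT2} showed to be solvable. Our purpose is to prove the following theorem by elementary means.

\begin{theorem}\label{main}
Let $G$ be a $2$PCI-group. Then $G$ is solvable. Moreover, if $p$ is a prime dividing $|G|$ and $P$ is a Sylow $p$-subgroup of $G$, then the following hold.
\begin{enumerate}[{\rm (1)}]
\item If $p=2$, then $P$ is elementary abelian, or $P\cong\Z_4$ or $Q_8$.
\item If $p=3$, then $P\cong\Z_3$, $\Z_3^2$ or $\Z_9$.
\item If $p\geq5$, then $P\cong\Z_p$ or $\Z_p^2$.
\end{enumerate}
\end{theorem}

This is the theorem of Zhang, Feng, Zhou and Yin~\cite[Theorem~1.3]{ZFZY}, except that their version of (3) allows elementary abelian groups of any rank.

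\subsection{Earlier work and the method of proof}

The proof in~\cite{ZFZY} starts from two classification theorems. One is Zhang's list of the groups whose subgroups of equal order are isomorphic. The other is the description, by Li and Praeger, of the groups whose elements of equal order are equivalent under automorphisms up to inversion, which rests on the classification of finite simple groups. The groups $\mathrm A_5$, $\Z_2^3\rtimes\Z_7$, $\Z_8$, $\Z_{27}$ and $\Z_3^3$ are then excluded with {\sc Magma}, by means of a conjugacy criterion for semiregular subgroups. The exclusion of $\Z_{p^2}$ for $p\geq5$ is quoted from~\cite{AT1}.

For ordinary Cayley graphs, the method of restricting Sylow subgroups by comparing subgroups of equal order goes back to Babai and Frankl~\cite{BF}, and the solvability of CI-groups is due to Li~\cite{Li}. The work closest in spirit to ours is P\'alfy's recent treatment of DCI-groups by classical group theory~\cite[Section~3]{Palfy}. He applies the normal complement theorems, as we do, and then identifies $\mathrm A_5$ by a counting argument, quoting the known exclusions of $\mathrm A_5$ and $\mathrm{SL}(2,3)$. His theorem does not cover $2$PCI-groups, since $\Z_9$ is $2$PCI but not DCI (see~\cite{AT1,Palfy}).

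Our proof never has to identify a simple group. A pair of paraboloids excludes $\Z_p^3$ for all odd $p$ at once (Lemma~\ref{forbidden}). This makes the odd part of $|G|$ cube-free, so that the odd order theorem is not needed either. We then show directly that a Sylow $2$-subgroup is normal or has a normal complement (Lemmas~\ref{normal} and~\ref{complement}).

Section~\ref{sec2} contains three basic lemmas on isomorphisms. They are essentially known, and we include their proofs. Section~\ref{sec3} proves Theorem~\ref{main}. We write $\Z_n$ for the additive group of integers modulo $n$, $Q_8$ for the quaternion group, and $N_G(U)$ and $C_G(U)$ for the normalizer and centralizer of $U$ in $G$.

\section{Isomorphisms of $2$-PCayley graphs}\label{sec2}

\subsection{Preliminaries}

Beyond Sylow theory and elementary facts about small groups, we use two classical results.

\begin{prop}[{\cite[Theorem~6.11]{Isaacs}}]\label{unique}
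A $p$-group with exactly one subgroup of order $p$ is cyclic or generalized quaternion.
\end{prop}

\begin{prop}[{Frobenius, \cite[Theorem~5.26]{Isaacs}}]\label{Frobenius}
If $N_G(U)/C_G(U)$ is a $p$-group for every $p$-subgroup $U$ of a group $G$, then $G$ has a normal $p$-complement.
\end{prop}

For $S,T\subseteq G$, write $S\sim_G T$ if some isomorphism from $\BCay(G,S)$ to $\BCay(G,T)$ maps each part to itself. This means that there are permutations $f_1,f_2$ of $G$ with
\[
yx^{-1}\in S\iff f_2(y)f_1(x)^{-1}\in T\qquad\text{for all }x,y\in G.
\]

\subsection{Some basic properties}

The first lemma is a wreath product construction of a kind that is standard for Cayley digraphs; compare~\cite[Lemma~3.1]{XFK}.

\begin{lem}\label{twist}
Let $H\leq G$, $A\subseteq H$ and $\beta\in\Aut(H)$, and let $B\subseteq G\setminus H$ satisfy $HBH=B$. Then $A\cup B\sim_G A^\beta\cup B$.
\end{lem}

\begin{proof}
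Choose a representative $r$ of each right coset of $H$, and put $f(hr)=h^\beta r$ for $h\in H$. If $yx^{-1}\in H$, then $f(y)f(x)^{-1}=(yx^{-1})^\beta$. Otherwise $f(y)f(x)^{-1}$ lies in $Hyx^{-1}H$, which is disjoint from $H$ and is either contained in $B$ or disjoint from $B$. So we may take $f_1=f_2=f$.
\end{proof}

The next two lemmas are versions of \cite[Corollary~3.2 and Lemmas~3.5 and~3.7]{ZFZY}.

\begin{lem}\label{affine}
Let $G$ be a $2$PCI-group, let $H\leq G$, and let $S,T\subseteq H$ with $S\sim_H T$. Then
\[
T=g(S^\eps)^\alpha\quad\text{for some }g\in G,\ \alpha\in\Aut(G)\text{ and }\eps=\pm1.
\]
If $1\in S$ and $\gen S=H$, or if $|S|>|H|/2$, then moreover $H^\alpha=H$ and $g\in H$.
\end{lem}

\begin{proof}
The graph $\BCay(G,S)$ consists of $|G:H|$ disjoint copies of $\BCay(H,S)$, and likewise for $T$, so $S\sim_G T$. Hence there is an isomorphism $n$ from $\BCay(G,S)$ to $\BCay(G,T)$ normalizing $R(G)$, and $n$ permutes the orbits $G_1$ and $G_2$. After composing $n$ with an element of $R(G)$, we may assume that $(1_i)^n=1_1$ and $(1_j)^n=g_2$, where $\{i,j\}=\{1,2\}$ and $g\in G$. Define $\alpha\in\Aut(G)$ by $n^{-1}R(x)n=R(x^\alpha)$. Then $(x_j)^n=(gx^\alpha)_2$ for all $x\in G$. Comparing the neighbours of $1_i$ and of its image gives $T=gS^\alpha$ if $i=1$, and $T=g(S^{-1})^\alpha$ if $i=2$.

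Under either additional hypothesis, $S^{-\eps}S^\eps$ generates $H$. Its image under $\alpha$ is $T^{-1}T\subseteq H$. Thus $H^\alpha=H$, and then $g\in H$.
\end{proof}

\begin{lem}\label{same}
Let $G$ be a $2$PCI-group, and let $U,W\leq H\leq G$ with $|U|=|W|$. Then $U\cong W$, and if $U$ is normal in $H$, then so is $W$.
\end{lem}

\begin{proof}
Both $\BCay(H,U)$ and $\BCay(H,W)$ are disjoint unions of copies of $K_{|U|,|U|}$, so $U\sim_H W$. By Lemma~\ref{affine}, $W=gU^\alpha$, and as $1\in W$ this means $W=U^\alpha$.

The second assertion is clear if $|H:U|\leq2$. Otherwise apply Lemma~\ref{affine} to $H\setminus U\sim_H H\setminus W$. It gives $H\setminus W=g(H\setminus U)^\alpha$ with $g\in H$ and $H^\alpha=H$. Again $W=U^\alpha$, and this is normal in $H^\alpha=H$.
\end{proof}

\section{Finite $2$PCI-groups}\label{sec3}

In this section $G$ is always a $2$PCI-group.

\subsection{The structure of the Sylow subgroups}

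The cyclic examples in the next proof are variants of the classical counterexamples to \'Ad\'am's conjecture~\cite{AP,ET}; see~\cite{AT1,WZ} for the bipartite setting. The last example was suggested by the nine-element subset of $\Z_3^3$ tested by computer in~\cite{ZFZY}, which turns out to be a hyperbolic paraboloid. A similar phenomenon is known for Boolean bent functions~\cite{PP}.

\begin{lem}\label{forbidden}
No subgroup of $G$ is isomorphic to $\Z_8$, to $\Z_{27}$, to $\Z_{p^2}$ for a prime $p\geq5$, or to $\Z_p^3$ for an odd prime $p$.
\end{lem}

\begin{proof}
Suppose that $H$ is such a subgroup, and write it additively. We give sets $S\sim_H T$ with $0\in S$ and $\gen S=H$. Negation is an automorphism of $H$, so Lemma~\ref{affine} yields an affine permutation $\phi$ of $H$ (an automorphism followed by a translation) with $\phi(S)=T$. In each case this is impossible.

\medskip\noindent{\bf Case 1.} $H=\Z_8$.

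Let $S=\{0,2\}\cup\{1,5\}$ and $T=\{0,2\}\cup\{3,7\}$. The permutation that fixes the even elements and adds $2$ to the odd ones preserves even differences and changes odd differences by $\pm2$. Hence $S\sim_H T$. Since $\phi$ permutes the cosets of $\{0,4\}$, it maps $\{1,5\}$ to $\{3,7\}$ and $\{0,2\}$ to itself. Then $2=\phi(0)+\phi(2)=2\phi(1)=6$, a contradiction.

\medskip\noindent{\bf Case 2.} $H=\Z_{p^2}$ with $p\geq5$, or $H=\Z_{27}$ with $p=3$.

Let $L=pH$ and $A=\{0,p,p^2\}$, a proper subset of $L$. Put $S=A\cup(1+L)$ and $T=2A\cup(1+L)$, where $2A=\{0,2p,2p^2\}$. By Lemma~\ref{twist}, $S\sim_H T$. Write $\phi(x)=ux+c$. Since $\phi$ permutes the cosets of $L$, it maps $1+L$ to itself and $A$ to $2A$. Thus $c\equiv0$ and $u\equiv1\pmod p$, whence
\[
\phi(p)-\phi(0)\equiv p\pmod{p^2}.
\]
If $H=\Z_{p^2}$, the left side is $\pm2p$, which is impossible for $p\geq5$. If $H=\Z_{27}$, then $\phi(0)\equiv\phi(9)\pmod9$ forces $\{\phi(0),\phi(9)\}=\{0,18\}$ and $\phi(3)=6$. The left side is then $6$ modulo $9$, again a contradiction.

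\medskip\noindent{\bf Case 3.} $H=\Z_p^3$ with $p$ odd.

For $0\neq\lambda\in\Z_p$, let $q_\lambda(x,y)=x^2-\lambda y^2$ and $S_\lambda=\{(x,y,q_\lambda(x,y)):x,y\in\Z_p\}$. In $\BCay(H,S_\lambda)$, the vertices $(x,y,z)_1$ and $(x',y',z')_2$ are adjacent exactly when $z'-z=q_\lambda(x'-x,y'-y)$. In the new coordinates
\[
(X,Y,Z)=(x,\ \lambda y,\ z+q_\lambda(x,y)),\qquad (X',Y',Z')=(x',\ y',\ z'-q_\lambda(x',y'))
\]
on the two parts, this condition reads $Z'-Z=2(YY'-XX')$, which does not involve $\lambda$. So we may take $S=S_1$ and $T=S_\lambda$ with $\lambda$ a non-square. The set $S$ contains $0$ and the generators $(\pm1,0,1)$, $(1,1,0)$ of $H$.

Now $S$ contains the line $\{(x,x,0):x\in\Z_p\}$, so $T=\phi(S)$ contains three points $e-d,\ e,\ e+d$ with $d=(d_1,d_2,d_3)\neq0$. Taking the second difference of the equation $z=q_\lambda(x,y)$ at these points gives $2(d_1^2-\lambda d_2^2)=0$. Hence $d_1=d_2=0$, and then $d_3=0$, a contradiction.
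\end{proof}

\begin{lem}\label{sylow}
Statements {\rm(1)--(3)} of Theorem~$\ref{main}$ hold.
\end{lem}

\begin{proof}
The group $P$ has a central subgroup of order $p$. By Lemma~\ref{same}, all its subgroups of order $p$ are normal, and hence central. So if $P$ has exponent $p$, it is elementary abelian, and for odd $p$ its rank is at most $2$ by Lemma~\ref{forbidden}.

Otherwise $P$ contains $\Z_{p^2}$, so it does not contain $\Z_p^2$, by Lemma~\ref{same}. Thus $P$ has only one subgroup of order $p$, and it is cyclic or generalized quaternion by Proposition~\ref{unique}. Lemma~\ref{forbidden} leaves only $\Z_4$, $Q_8$ and $\Z_9$.
\end{proof}

\subsection{The embedding of a Sylow $2$-subgroup}

The following lemma is the main step towards solvability.

\begin{lem}\label{normal}
If a Sylow $2$-subgroup $P$ of $G$ is elementary abelian of order at least $4$, then $P$ is normal in $G$.
\end{lem}

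\begin{proof}
We begin with an observation on involutions.
\begin{itemize}
\item[$(*)$] If $1\neq v\in P$ and $w\notin P$ is an involution, then no two distinct involutions of $\gen{v,w}$ commute. In particular, $v$ and $w$ do not commute.
\end{itemize}
Indeed, otherwise the dihedral group $\gen{v,w}$ has order divisible by $4$, so it has a central involution $z$. By Lemma~\ref{same}, $\gen v$ is normal in $C_G(z)$, so $w\in C_G(v)$. By the same lemma, $\gen w$ is normal in $C_G(v)$, which contains $P$. Then $P\gen w$ is a $2$-group larger than $P$, a contradiction.

It follows that for an involution $w\notin P$, every involution in $PwP$ has the form $w^v$ with $v\in P$. For if $u,v\in P$ are distinct, then $uwv$ is conjugate to $(vu)w$, a product of two non-commuting involutions, and so is not an involution.

Suppose that $P$ is not normal. Then there is an involution $t\notin P$. Fix $1\neq a\in P$ and put $s=a^t$. By $(*)$, $s$ differs from $a$ and so does not commute with $a$. Hence $s\notin P$. Let
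\[
B=PtP\cup PsP,\qquad X=\{\alpha\in\Aut(G): P^\alpha=P,\ B^\alpha=B\}.
\]
Since $|P|\geq4$, the next two claims contradict each other.

\medskip\noindent{\bf Claim 1.} The orbit of $a$ under $X$ is $P\setminus\{1\}$.

Let $1\neq b\in P$, $S=\{1,a\}\cup B$ and $T=\{1,b\}\cup B$. Some automorphism of $P$ maps $a$ to $b$, so $S\sim_G T$ by Lemma~\ref{twist}. As $S=S^{-1}$, Lemma~\ref{affine} gives $T=gS^\alpha$ with $g\in G$ and $\alpha\in\Aut(G)$. We show that $a^\alpha=b$ and $\alpha\in X$.

Put $w=a^\alpha$. From $Sa=S$ we get $Tw=T$, and in particular $w\in T$. Choose $v\in P\setminus\{1,b\}$ and let $D=\gen{v,w}$. Since $Tw=T$ and $Bv=B$, both $|T\cap D|$ and $|B\cap D|$ are even. Hence $|\{1,b\}\cap D|$ is even, that is, $b\in D$. Now $b$ and $v$ are distinct commuting involutions of $D$, so $w\in P$ by $(*)$. Thus $w\in T\cap P=\{1,b\}$, and $a^\alpha=b$.

The involutions of $P^\alpha$ commute with $b$, so $P^\alpha=P$ by $(*)$. Therefore $T\cap gP=g(S\cap P)^\alpha$ has exactly two elements. Every left coset of $P$ other than $P$ is contained in $T$ or disjoint from it, so $g\in P$. Finally, $B=T\setminus P=gB^\alpha$ gives $B^\alpha=B$.

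\medskip\noindent{\bf Claim 2.} The orbit of $a$ under $X$ has at most two elements.

The elements of $X$ that fix each of $PtP$ and $PsP$ form a subgroup of index at most $2$. It suffices to show that each such element $\alpha$ fixes $a$. The involution $t^\alpha$ lies in $PtP$, so $t^\alpha=t^v$ for some $v\in P$. Conjugation by $v$ fixes $P$ pointwise and preserves both double cosets, so we may assume that $t^\alpha=t$. Then $s^\alpha=(a^\alpha)^t$ commutes with $a^t=s$. On the other hand, $s^\alpha\in PsP$, so $s^\alpha=s^u\in\gen{u,s}$ for some $u\in P$. This gives $s^\alpha=s$, trivially if $u=1$ and by $(*)$ otherwise. Hence $a^\alpha=a$.
\end{proof}

\begin{lem}\label{complement}
If a Sylow $2$-subgroup $P$ of $G$ is cyclic or isomorphic to $Q_8$, then $G$ has a normal $2$-complement.
\end{lem}

\begin{proof}
Suppose not. The automorphism group of a cyclic $2$-group is a $2$-group, every proper subgroup of $Q_8$ is cyclic, and $\Aut(Q_8)\cong\mathrm S_4$. So by Proposition~\ref{Frobenius}, $P=\{\pm1,\pm i,\pm j,\pm k\}$ is the quaternion group, and some $h\in N:=N_G(P)$ induces on it an automorphism of order $3$. Replacing $h$ by $h^{-1}$ if necessary, we may assume that conjugation by $h$ acts as $\gen i\mapsto\gen j\mapsto\gen k\mapsto\gen i$. Let
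\[
S=\{1,i,j,k\}\cup Ph,\qquad T=\{1,i,j,-k\}\cup Ph.
\]
Lemma~\ref{twist}, applied to the automorphism of $P$ interchanging $i$ and $j$, gives $S\sim_G T$. So $T=g(S^\eps)^\alpha$ as in Lemma~\ref{affine}. Here $g\in T\subseteq N$, so $S^\alpha\subseteq N$ and $P^\alpha\leq N$. As $P$ is the only Sylow $2$-subgroup of $N$, we have $P^\alpha=P$.

Let $(u,v,f)$ be the image under $\alpha$ of $(i,j,h)$ if $\eps=1$, and of $(j^{-1},i^{-1},h^{-1})$ if $\eps=-1$. In both cases $u$ and $v$ generate $P$, and
\[
T=g\{1,u,v,uv\}\cup gPf,\qquad \gen u^f=\gen v.
\]
The only coset of $P$ contained in $T$ is $Ph$. Hence $gPf=Ph$ and $g\{1,u,v,uv\}=\{1,i,j,-k\}$, so that $g\in P$ and $f\in Ph$. As $\gen u$ is normal in $P$, we get $\gen u^h=\gen v$. Thus $(u,v)$ is one of $(\pm i,\pm j)$, $(\pm j,\pm k)$, $(\pm k,\pm i)$.

Consequently $\{1,u,v,uv\}$ arises from $\{1,i,j,k\}$ by an even number of sign changes. Left multiplication by $P$ preserves this property, because the generators $i$ and $j$ send $(1,i,j,k)$ to $(i,-1,k,-j)$ and $(j,-k,-1,i)$. But $\{1,i,j,-k\}$ has just one sign change, a contradiction.
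\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By Lemma~\ref{sylow}, statements (1)--(3) hold, and so the odd part of $|G|$ is cube-free. By Lemmas~\ref{normal} and~\ref{complement}, $G$ has a normal Sylow $2$-subgroup or a normal $2$-complement. It remains only to recall why a group $M\neq1$ of odd cube-free order is solvable.

Let $p$ be the least prime dividing $|M|$, and let $U$ be a $p$-subgroup of $M$. Since $|U|\leq p^2$, the order of $\Aut(U)$ divides $p(p-1)^2(p+1)$. As $p$ is odd, this number has no prime divisor greater than $p$. Hence $N_M(U)/C_M(U)$ is a $p$-group. By Proposition~\ref{Frobenius}, $M$ has a normal $p$-complement, which is solvable by induction. So $M$ is solvable, and therefore so is $G$.\qed

\begin{thebibliography}{99}
\small
\bibitem{AP} B. Alspach, T.D. Parsons, Isomorphism of circulant graphs and digraphs, Discrete Math. 25 (1979), 97--108.

\bibitem{AT1} M. Arezoomand, B. Taeri, Isomorphisms of finite semi-Cayley graphs, Acta Math. Sin. (Engl. Ser.) 31 (2015), 715--730.

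\bibitem{AT2} M. Arezoomand, B. Taeri, Finite BCI-groups are solvable, Int. J. Group Theory 5 (2016), 1--6.

\bibitem{BF} L. Babai, P. Frankl, Isomorphisms of Cayley graphs I, in: Combinatorics (Keszthely, 1976), Colloq. Math. Soc. J\'anos Bolyai 18, North-Holland, 1978, 35--52.

\bibitem{DR} T. Dobson, G. Robson, On the BCI problem, arXiv:2411.07652.

\bibitem{ET} B. Elspas, J. Turner, Graphs with circulant adjacency matrices, J. Combin. Theory 9 (1970), 297--307.

\bibitem{Isaacs} I.M. Isaacs, Finite Group Theory, Graduate Studies in Mathematics 92, Amer. Math. Soc., 2008.

\bibitem{Li} C.H. Li, Finite CI-groups are soluble, Bull. London Math. Soc. 31 (1999), 419--423.

\bibitem{Palfy} P.P. P\'alfy, On the isomorphism problem of Cayley digraphs, arXiv:2610.33692.

\bibitem{PP} A. Polujan, A. Pott, On design-theoretic aspects of Boolean and vectorial bent functions, arXiv:2003.12308.

\bibitem{WZ} D. Wiedemann, M. Zieve, Equivalence of sparse circulants: the bipartite \'Ad\'am problem, arXiv:0706.1567.

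\bibitem{XFK} J.-H. Xie, Y.-Q. Feng, Y.S. Kwon, Dihedral groups with the $m$-DCI property, arXiv:2210.11700.

\bibitem{ZFZY} X. Zhang, Y.-Q. Feng, J.-X. Zhou, F.-G. Yin, On kernel isomorphisms of $m$-Cayley digraphs and finite $2$PCI-groups, arXiv preprint, June 2025.
\end{thebibliography}

\end{document}
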